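\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\Hun}{\ensuremath{\mathbf{H}_1(p)}}
\newcommand{\Hdeux}{\ensuremath{\mathbf{H}_2}}
\DeclareMathOperator{\Var}{Var}
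\DeclareMathOperator{\He}{He}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Time-dependent functions of slowly mixing chains]{Deviation and
coupling inequalities for time-dependent functions of slowly mixing Markov
chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study sums $\sum f_i(Y_i)$ along a Markov chain that mixes at rate
$n^{1-p}$ on an algebra of bounded functions. For every $p\ge2$, the centered
partial sums can be coupled with a Brownian motion, run on an explicit clock,
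so that the uniform error exceeds $x$ with probability at most
$\kappa x^{-p}\sum\norm{f_i}^p$. This strengthens the deviation inequality of
Dedecker, Gouëzel and Merlevède, extends it to arbitrary sequences of
observables, and gives the exponential term they expected for $p=2$. The proof
needs neither stationarity nor the Markov property. Examples show that the
bound is sharp and that the invariance of the algebra cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction and results}

The Fuk-Nagaev inequality bounds the tail of a sum of independent variables
$X_i$ by a Gaussian term plus $Cx^{-p}\sum\E\abs{X_i}^p$. The variables may
have very different sizes. Moreover, by a theorem of
Sakhanenko~\cite{Sak} extending the work of Komlós, Major and
Tusnády~\cite{KMT}, the polynomial term alone bounds the probability that the
partial sums move away from a suitably coupled Gaussian process. For
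stationary sequences, inequalities of Fuk-Nagaev type were proved by
Rio~\cite{Rio} under strong mixing, and by Dedecker and Merlevède~\cite{DM}
under weaker conditions. Dedecker, Gouëzel and Merlevède~\cite{DGM} treated a
fixed observable of a Markov chain whose mixing rate is known only on a given
space of functions.

Our purpose is to prove, under the assumptions of~\cite{DGM}, an analogue of
Sakhanenko's theorem. The observable may change arbitrarily with time, and the
critical exponent $p=2$ is included.

\smallskip

Here is the setting. The chain $(Y_i)$ is stationary, with transition operator
$K$ and marginal law $\pi$. The space $\calB$ is an algebra of real measurable
functions containing the constants, with a norm such that
$\norm f_\infty\le\norm f$ and $\norm{fg}\le\norm f\norm g$.

\begin{definition}[\cite{DGM}]
Let $p>1$. The conditions \Hun{} and \Hdeux{} require constants $C_1$ and $C_2$
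such that, for all $f\in\calB$ and $n\ge1$,
\begin{gather*}
\pi\big(\abs{K^nf-\pi(f)}\big)\le C_1\norm f\,n^{1-p},\tag*{\Hun}\\
K^nf\in\calB\quad\text{and}\quad\norm{K^nf}\le C_2\norm f.\tag*{\Hdeux}
\end{gather*}
\end{definition}

Under these conditions (the first is enough if $p<2$), Theorem~1.4
of~\cite{DGM} states that
\begin{equation}\label{eq:DGM}
\p\Big(\max_{k\le n}\abs[\Big]{\sum_{i=1}^k(f(Y_i)-\pi(f))}\ge x\Big)
\le\frac{\kappa n}{x^p}+
\begin{cases}
\kappa\exp(-x^2/(\kappa n))&\text{if }p>2,\\
\kappa(n\log n)^{r/2}x^{-r}&\text{if }p=2,\ r\in(2,4),\\
0&\text{if }p<2.
\end{cases}
\end{equation}
Remark~1.6 there leaves open whether, for $p=2$, the last term can be replaced
by $\exp(-x^2/(\kappa n\log n))$.

Let now $f_1,\dots,f_n$ be any elements of $\calB$, and put
\[
X_i=f_i(Y_i)-\pi(f_i),\qquad S_k=\sum_{i=1}^kX_i,\qquad L_i=\norm{f_i},\qquad
R=\Big(\sum_{i=1}^nL_i^p\Big)^{1/p}.
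\]
The clock of the Brownian motion will be $V_k=\max_{0\le j\le k}v_j$, where
\begin{equation}\label{eq:clock}
v_k=\begin{cases}
\Var(S_k)&\text{if }p>2,\\[2pt]
\displaystyle\sum_{i\le k}\E(X_i^2)+2\sum_{i<j\le k}\E(X_iX_j)\,
\un_{L_{i+1}+\dots+L_{j-1}\le R}&\text{if }p=2.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Assume \Hun{} for some $p>1$, and let $f_1,\dots,f_n\in\calB$.
\begin{enumerate}
\item If $p\ge2$ and \Hdeux{} holds, there is a standard Brownian motion $B$, on
an extension of the probability space, such that for all $x>0$
\begin{equation}\label{eq:main}
\p\Big(\max_{k\le n}\abs{S_k-B(V_k)}\ge x\Big)\le\frac{\kappa}{x^p}\sum_{i=1}^nL_i^p.
\end{equation}
The constant $\kappa$ depends only on $p$, $C_1$ and $C_2$.
\item If $1<p<2$, then~\eqref{eq:main} holds with $V_k=0$, and $\kappa$ depends
only on $p$ and $C_1$.
\end{enumerate}
\end{theorem}

One coupling serves for all $x$, and no lower bound on the variances is
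required. The corresponding deviation inequality is the following.

\begin{corollary}\label{cor:dev}
Assume \Hun{} and \Hdeux{} with $p\ge2$. For all $x>0$ and $\alpha\in(0,1)$,
\begin{equation}\label{eq:dev}
\p\Big(\max_{k\le n}\abs{S_k}\ge x\Big)\le\frac{\kappa}{(\alpha x)^p}\sum_{i=1}^nL_i^p
+2\exp\Big(-\frac{(1-\alpha)^2x^2}{2V_n}\Big).
\end{equation}
Moreover $V_n\le\kappa\sum L_i^2$ if $p>2$, and
$V_n\le\kappa\sum L_i^2\log(eR/L_i)$ if $p=2$. Here again $\kappa$ depends only
on $p$, $C_1$ and $C_2$.
\end{corollary}

\begin{remark}
Take $f_i=f$. For $p>2$ we recover~\eqref{eq:DGM}, now with the true variance
in the exponent and a constant arbitrarily close to $1/2$. For $p=2$ we get
\[
\p\Big(\max_{k\le n}\abs{S_k}\ge x\Big)\le\frac{\kappa n}{x^2}
+2\exp\Big(-\frac{x^2}{\kappa n\log(en)}\Big),
\]
with $\kappa$ depending also on $\norm f$. This answers the question
of~\cite[Remark~1.6]{DGM}. Unlike~\eqref{eq:DGM}, the coupling also gives lower
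bounds: $\p(S_n\ge x)\ge\p(B(V_n)\ge x+y)-\kappa(R/y)^p$ for every $y>0$.
\end{remark}

\begin{remark}
The term $x^{-p}\sum L_i^p$ appears in~\cite[Theorem~2.1]{DGM} in the special
case of Young towers. That result covers separately Lipschitz functionals,
which we do not consider. For additive functionals, Corollary~\ref{cor:dev}
shows that the tower structure is not needed. It also improves, for $p=2$, the
variance bound $R^2\log(e\sum L_i/R)$ given there. By Jensen's inequality
$\sum L_i^2\log(eR/L_i)$ is never larger, and for $L_i=i^{-2/3}$ it stays
bounded while the earlier bound grows like $\log n$.
\end{remark}

We now compare Theorem~\ref{thm:main} with other results for dependent
variables.
\begin{enumerate}
\item The closest assumptions are those of Dedecker, Merlevède and
Rio~\cite{DMR}, who build on~\cite{MR}. They consider bounded stationary
sequences and control conditional expectations of products of up to four
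variables. For the rate $n^{1-p}$, their Fuk-Nagaev inequality contains the
asymptotic variance, but it needs $p>3$ and its polynomial term is never better
than $nx^{-4}$. Their Gaussian coupling has an $L^2$ error of order $n^{1/p}$
times a power of $\log n$, for $2<p\le4$. Theorem~\ref{thm:general} below uses
products of two variables, holds for all $p\ge2$, loses no logarithm and does
not assume stationarity.
\item For functions of independent innovations, under conditions on the effect
of resampling an innovation, couplings at the optimal rate are known, see
Berkes, Liu and Wu~\cite{BLW}, Karmakar and Wu~\cite{KW} and the recent
preprint~\cite{Sharp}. So are weighted Nagaev inequalities~\cite{WW,Stud}.
Conditions \Hun{} and \Hdeux{} do not provide this kind of control.
\item For a fixed Hölder observable of a Young tower, essentially optimal
almost sure rates are due to Cuny, Dedecker, Korepanov and
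Merlevède~\cite{CDKM}. Their proof relies on the renewal structure of the
tower.
\end{enumerate}

Section~\ref{sec:general} states a version of Theorem~\ref{thm:main} for
adapted sequences and deduces the results above from it. This version is proved
in Section~\ref{sec:upper}. Section~\ref{sec:lower} shows that the order of the
bound~\eqref{eq:main} is attained, and that \Hdeux{} cannot be removed for any
$p\ge2$.

\section{Coupling for adapted sequences}\label{sec:general}

Only the first two conditional moments enter the proof.

\begin{theorem}\label{thm:general}
Let $p>1$. Let $X_1,\dots,X_n$ be centered variables, adapted to a filtration
$(\calA_i)$, with $\abs{X_i}\le L_i$ for some numbers $L_i$. Assume that, for
$1\le k\le i\le j\le n$,
\begin{align}
\norm{\E(X_i\mid\calA_k)}_1&\le C_0L_i(i-k+1)^{1-p},\label{eq:D1}\\
\norm{\E(X_iX_j\mid\calA_k)-\E(X_iX_j)}_1&\le C_0L_iL_j(i-k+1)^{1-p}.\label{eq:D2}
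\end{align}
Define $S_k$, $R$ and $V_k$ as above, with $V_k=0$ if $p<2$. Then, on an
extension of the probability space, there is a standard Brownian motion $B$
such that~\eqref{eq:main} holds for all $x>0$, with $\kappa$ depending only on
$p$ and $C_0$. If $p<2$, assumption~\eqref{eq:D2} is not needed.
\end{theorem}

In this section and the next, $a\ll b$ means $a\le Cb$ with $C$ depending only
on $p$ and on the constants in the assumptions. As in~\cite[Section~2]{DGM},
unequal weights are handled with the maximal function
\[
L_i^*=\max_{1\le k\le i}\frac{L_k+\dots+L_i}{i-k+1}\in[L_i,R].
\]
It satisfies the Hardy-Littlewood inequalities
\begin{equation}\label{eq:HL}
\#\{i:L_i^*>t\}\le\frac2t\sum_iL_i\un_{L_i>t/2},\qquad\sum_i(L_i^*)^p\ll R^p.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\calA_i=\sigma(Y_k,k\le i)$. We have $\abs{X_i}\le2L_i$, which
gives~\eqref{eq:D1} and~\eqref{eq:D2} for $k=i$. For $k<i$, \eqref{eq:D1}
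follows from \Hun. Up to an additive constant, $\E(X_iX_j\mid\calA_i)=g(Y_i)$
with
\[
g=f_iK^{j-i}f_j-\pi(f_j)f_i-\pi(f_i)K^{j-i}f_j .
\]
Under \Hdeux{} we have $\norm g\le3\max(1,C_2)L_iL_j$, and \Hun{} applied to $g$
gives~\eqref{eq:D2}. It remains to apply Theorem~\ref{thm:general} to the
variables $X_i/2$ and to rescale the Brownian motion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dev}]
Inequality~\eqref{eq:dev} follows from~\eqref{eq:main} and the bound
$\p(\sup_{t\le V}\abs{B(t)}\ge z)\le2e^{-z^2/(2V)}$. By~\eqref{eq:D1},
$\abs{\E(X_iX_j)}\ll L_iL_j(j-i+1)^{1-p}$ for $i\le j$. Hence
$V_n\ll\sum L_i^2$ if $p>2$.

Let $p=2$ and fix $j$. The sum of $L_i/(j-i+1)$ over the indices $i\le j$
retained in~\eqref{eq:clock} and such that $2^r\le j-i+1<2^{r+1}$ is at most
$\min(2L_j^*,3R2^{-r})$. Summing over $r$ and $j$, and then
using~\eqref{eq:HL}, we get
\[
V_n\ll\sum_j(L_j^*)^2\log\frac{eR}{L_j^*}
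\le\int_0^R2t\log\frac{eR}t\,\#\{j:L^*_j>t\}\dd t
\ll\sum_iL_i^2\log\frac{eR}{L_i}.\qedhere
\]
\end{proof}

\section{Upper bounds for the coupling error}\label{sec:upper}

This section proves Theorem~\ref{thm:general}. By homogeneity we assume $R=1$.
We also assume that all $L_i$ are positive, since deleting the other indices
preserves~\eqref{eq:D1} and~\eqref{eq:D2}.

\subsection{A change of time, and the case \texorpdfstring{$p<2$}{p<2}}
\label{sec:time}

We give the index $i$ the duration $L_i$. Let $s_i=L_1+\dots+L_i$ and $T=s_n$.
For $t$ in the $i$-th \emph{cell} $[s_{i-1},s_i)$, set
\[
\xi_t=X_i/L_i,\qquad\calF_t=\calA_i,\qquad m(t)=C_0(L_i^*)^{p-1}.
\]
Outside $[0,T)$ let $\xi_t=m(t)=0$. Let $\calF_t$ be trivial for $t<0$ and equal
to $\calA_n$ for $t\ge T$, and write $\E_t=\E(\cdot\mid\calF_t)$. Then
$\abs{\xi_t}\le1$ and $S_k=\int_0^{s_k}\xi_t\dd t$. If $u<t$ lie in the cells $k$
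and $i$, then $t-u\le(i-k+1)L_i^*$. Therefore, for all real $u<t\le t'$,
\begin{equation}\label{eq:cont}
\norm{\E_u\xi_t}_1\le m(t)(t-u)^{1-p},\qquad
\norm{\E_u(\xi_t\xi_{t'})-\E(\xi_t\xi_{t'})}_1\le m(t)(t-u)^{1-p},
\end{equation}
the second bound under~\eqref{eq:D2}. By~\eqref{eq:HL}, $\int m\ll1$.

Given $a<b$ and $Q>0$, we cut $[a,b]$ at the points $a_j=\min(a+jQ,b)$, $j\ge0$.
Let $N$ be the first index with $a_N=b$. Put $\calG_j=\calF_{a_j}$,
$\bE_j=\E(\cdot\mid\calG_j)$ and
\begin{gather*}
U_j=\frac1Q\int_{a_{j-1}}^{a_j}\xi_t\dd t,\qquad
\mu_j=Q^{-p}\int_{a_{j-1}}^{a_j}m(t)\dd t,\\
Z_j=\bE_jU_{j+1},\qquad\rho_j=\bE_{j-1}U_{j+1},\qquad D_j=U_j+Z_j-Z_{j-1}-\rho_j .
\end{gather*}
The variables $U_j,Z_j,\rho_j$ are bounded by $1$, and $Z_N=0$. The sums
$M_k=D_1+\dots+D_k$ form a $(\calG_k)$-martingale, and we have the following
truncated form of Gordin's decomposition:
\begin{equation}\label{eq:gordin}
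\sum_{j\le k}U_j=M_k+Z_0-Z_k+\sum_{j\le k}\rho_j,\qquad\norm{\rho_j}_1\le\mu_{j+1}.
\end{equation}

Fix $r\ge1$ with $r>p-1$, depending only on $p$. Since
$\norm{\E_u\xi_s}_r^r\le m(s)(s-u)^{1-p}$, integration in $u$ and Hölder's
inequality in $s$ give
\begin{equation}\label{eq:near}
\int_{a_{j-1}}^{a_j}\int_{s-Q}^s\norm{\E_u\xi_s}_r\dd u\dd s\ll Q^2\mu_j^{1/r}.
\end{equation}
We argue as in~\cite[Theorem~2.5]{Rio}. With
$\Sigma_t=\int_{a_{j-1}}^t\xi_s\dd s$,
\[
\E\abs{\Sigma_t}^{2r}=2r(2r-1)\iint_{a_{j-1}<u<s<t}
\E\big(\abs{\Sigma_u}^{2r-2}\xi_u\,\E_u\xi_s\big)\dd u\dd s .
\]
By Hölder's inequality, $\sup_{a_{j-1}\le t\le a_j}\norm{\Sigma_t}_{2r}^2$ is at
most $2r(2r-1)$ times the left side of~\eqref{eq:near}. Thus
\begin{equation}\label{eq:moments}
\E\abs{U_j}^{2r}\ll\mu_j,\qquad\E\abs{D_j}^{2r}\ll\mu_j+\mu_{j+1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general} for $p<2$]
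Take $[a,b]=[0,T]$, $Q=x/5$ and $r=1$. By~\eqref{eq:gordin},
$\max_k\abs{S_k}/Q\le3+\max_k\abs{M_k}+\sum_j\abs{\rho_j}$. Doob's and Markov's
inequalities bound $\p(\max_k\abs{S_k}\ge x)$ by
$\sum\E D_j^2+\sum\norm{\rho_j}_1\ll\sum\mu_j\ll x^{-p}$.
\end{proof}

\subsection{Three Gaussian lemmas}

From now on $p\ge2$. We put
\[
q_1=p-\tfrac12,\qquad q_2=p+\tfrac12,\qquad\Phi(t)=t^{q_1}+t^{q_2},
\]
and $q$ stands for either of $q_1,q_2$. We write $\gamma_k$ for the standard
Gaussian law on $\R^k$, $\abs\cdot$ for the Euclidean norm, $\calL$ for the law
of a variable, and $\W_q$ for the Wasserstein distance of order $q$.

Let $\Psi_q$ be the convex function on $[0,\infty)$ which equals
$\abs{y-1}^q/q$ on $[0,2]$ and has derivative $(\log_2y)^{q/2}$ on $[2,\infty)$.
Then $\Psi_q(y)\ll\abs{y-1}^q$ for all $y$, and $\Psi_q(y)$ is of the order of
$y(\log y)^{q/2}$ for $y\ge2$.

The first lemma is an $L^q$ form of Talagrand's transport inequality. We use
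Föllmer's drift, as in Lehec's proof~\cite{Lehec} of the quadratic case.

\begin{lemma}\label{lem:transport}
Let $h>0$ be a probability density with respect to $\gamma_k$. There is a
coupling $(G,G')$ of $h\gamma_k$ and $\gamma_k$ such that
$\E\abs{G-G'}^q\ll\int\Psi_q(h)\dd\gamma_k$ for both values of $q$. The constant
does not depend on $k$.
\end{lemma}

\begin{proof}
Let $(W_t)_{t\le1}$ be a Brownian motion in $\R^k$, and let
$h_t=\E(h(W_1)\mid W_s,s\le t)$. This positive continuous martingale satisfies
$\dd h_t=h_tu_t\cdot\dd W_t$ for a predictable process $u$. Under
$\p'=h_1\p$, the variable $W_1$ has law $h\gamma_k$, and
$W'_t=W_t-\int_0^tu_s\dd s$ is a Brownian motion by Girsanov's theorem. With
$\calE_t=\int_0^t\abs{u_s}^2\dd s$,
\[
\abs{W_1-W_1'}^2\le\calE_1,\qquad\log h_t=\int_0^tu_s\cdot\dd W'_s+\calE_t/2 .
\]
Put $J=\int\Psi_q(h)\dd\gamma_k$. It suffices to show that
$\E'\calE_1^{q/2}\ll J$. By convexity, $\E\Psi_q(h_\sigma)\le J$ for every
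stopping time $\sigma\le1$.

Let $\sigma=1\wedge\inf\{t:\abs{h_t-1}\ge1/2\}$. Then $\p'(\sigma<1)\ll J$. By the
Burkholder-Davis-Gundy and Doob inequalities,
\[
\E'\calE_\sigma^{q/2}\ll\E\langle h\rangle_\sigma^{q/2}\ll\E\abs{h_\sigma-1}^q\ll J .
\]
For $c>0$, let $\sigma'=1\wedge\inf\{t\ge\sigma:\calE_t-\calE_\sigma\ge c\}$ and
$\Delta=\calE_{\sigma'}-\calE_\sigma$. This variable vanishes on
$\{\sigma=1\}$, and
\[
\Delta\le2\log_+(2h_{\sigma'})\un_{\sigma<1}
+2\abs[\Big]{\int_\sigma^{\sigma'}u_s\cdot\dd W'_s}.
\]
The Burkholder-Davis-Gundy inequality for continuous martingales, with exponent
$q/2$, and the Cauchy-Schwarz inequality give
\[
\E'\Delta^{q/2}\ll\p'(\sigma<1)+\E\Psi_q(h_{\sigma'})+\E'\Delta^{q/4}
\ll J+\big(J\,\E'\Delta^{q/2}\big)^{1/2}.
\]
As $\Delta\le c$, it follows that $\E'\Delta^{q/2}\ll J$. Let $c\to\infty$.
\end{proof}

In particular $\W_q(h\gamma_1,\gamma_1)\ll\norm{h-1}_{L^q(\gamma_1)}$, a bound of
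a known type (see~\cite[Section~3]{LZ}). We use it to show that adding a large
Gaussian variable reduces the distance to a Gaussian law.

\begin{lemma}\label{lem:smooth}
Let $A$ be a centered real variable such that, for some $c\ge1$ and
$\delta\ge0$,
\begin{equation}\label{eq:tail}
\p(\abs A>z)\le ce^{-z/c}\big(e^{-z^2/c}+\delta\big)\qquad(z\ge0).
\end{equation}
Then for all $s\ge0$, with a constant depending only on $c$ and $p$,
\[
\W_q\big(\calL(A)*\calN(0,s),\calN(0,1+s)\big)
\ll\frac{\W_q(\calL(A),\gamma_1)}{1+s}+\delta^{1/q}+\abs{\E A^2-1}.
\]
\end{lemma}

\begin{proof}
The left side is at most $\W_q(\calL(A),\gamma_1)\ll1+\delta^{1/q}$. So we may
assume that $\delta\le1$ and that $s$ exceeds a large constant. Define
$z_0\in[0,\infty]$ by $e^{-z_0^2/c}=\delta$, and let
$\bar A=A\un_{\abs A\le z_0}$. Then
\[
\p(\abs{\bar A}>z)\le2ce^{-z^2/c},\qquad\p(\abs{A-\bar A}>z)\le2c\delta e^{-z/c}.
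\]
Hence $\norm{\bar A}_r\ll\sqrt r$ for all $r\ge1$, and the quantities
$\E\abs{A-\bar A}^q$, $\abs{\E\bar A}$ and $\abs{\E\bar A^2-\E A^2}$ are all
$\ll\delta$. We may therefore replace $A$ by $\bar A$ in both Wasserstein
distances.

Let $\varrho=(1+s)^{-1/2}$, and let $g$ be standard Gaussian and independent of
$A$. By Mehler's formula, the density of $\varrho(\bar A+\sqrt s\,g)$ with respect
to $\gamma_1$ is
\[
h=1+\sum_{k\ge1}\frac{\varrho^k}{k!}\,\E\big(\He_k(\bar A)\big)\He_k,
\]
where $\He_k(y)=\E(y+ig)^k$ is the $k$-th Hermite polynomial. We have
$\abs{\He_k(y)}\le(\abs y+\sqrt k)^k$. So $\E\abs{\He_k(\bar A)}$ and
$\norm{\He_k}_{L^q(\gamma_1)}$ are at most $(C\sqrt k)^k$, which justifies the
expansion for small $\varrho$. Since $\He_k'=k\He_{k-1}$ and
$\int\He_k\dd\gamma_1=0$, Hölder's inequality also gives
$\abs{\E\He_k(\bar A)}\le(C\sqrt k)^k\W_q(\calL(\bar A),\gamma_1)$. We use this
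for $k\ge3$, together with $k^k\le e^kk!$, and obtain
\[
\norm{h-1}_{L^q(\gamma_1)}\ll\varrho\abs{\E\bar A}+\varrho^2\abs{\E\bar A^2-1}
+\varrho^3\W_q(\calL(\bar A),\gamma_1).
\]
The distance to be estimated is $\varrho^{-1}\W_q(h\gamma_1,\gamma_1)$, so
Lemma~\ref{lem:transport} concludes the proof.
\end{proof}

The last lemma corrects the endpoint of the first half of a Gaussian walk,
using the second half as a smoothing noise. The idea that noise gives control
of conditional laws also appears in the study of adapted Wasserstein
distances~\cite{BLPW}. We write $\Sigma G$ for the sum of the coordinates of a
vector $G$.

\begin{lemma}\label{lem:glue}
Let $\calH$ be a $\sigma$-field. Let $G_1\sim\gamma_k$ and $g\sim\gamma_1$ be
each independent of $\calH$, with no condition on their joint law. Let
$G_2\sim\gamma_k$ be independent of $(\calH,G_1,g)$, and let $\upsilon$ be uniform
on $[0,1]$ and independent of all these. There is a vector $G\sim\gamma_{2k}$,
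independent of $\calH$ and measurable with respect to
$(\calH,G_1,g,G_2,\upsilon)$, such that
\[
\Sigma G=\sqrt k\,g+\Sigma G_2,\qquad
\E\Phi\big(\abs{G-(G_1,G_2)}\big)\ll\E\Phi\big(\abs{g-\Sigma G_1/\sqrt k}\big).
\]
\end{lemma}

\begin{proof}
We work conditionally on $\calH$. Let $e=k^{-1/2}(1,\dots,1)\in\R^k$,
$\alpha=g-e\cdot G_1$ and $\hat G=(G_1,G_2+\alpha e)$. Then
$\abs{\hat G-(G_1,G_2)}=\abs\alpha$, and $\Sigma\hat G=\sqrt k\,g+\Sigma G_2$ has
law $\calN(0,2k)$. The density of $\hat G$ with respect to $\gamma_{2k}$ is
\[
h(y_1,y_2)=\E\big(\exp(\alpha\,e\cdot y_2-\alpha^2/2)\mid G_1=y_1\big)>0 .
\]
For real $t$, we have $\int\Psi_q(e^{tz-t^2/2})\dd\gamma_1(z)\ll\abs t^q$. For
$\abs t\le1$ this follows from $\Psi_q(y)\ll\abs{y-1}^q$. For $\abs t>1$ the
integral is $\ll1+\int\abs{tz+t^2/2}^{q/2}\dd\gamma_1(z)\ll\abs t^q$. By Jensen's
inequality, $\int\Psi_q(h)\dd\gamma_{2k}\ll\E\abs\alpha^q$.

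Use orthonormal coordinates $(u,z)\in\R\times\R^{2k-1}$, where $u$ is the
normalized sum of the original coordinates. The $u$-coordinate of $\hat G$ has
law $\gamma_1$. So $h(u,\cdot)$ is, for almost every $u$, the conditional density
of its $z$-coordinate with respect to $\gamma_{2k-1}$. Couple this conditional
law with $\gamma_{2k-1}$, optimally for the cost $\Phi(\abs{z-z'})$. This can be
done measurably in $u$ and in the conditioning~\cite[Corollary~5.22]{Villani}.
Use $\upsilon$ to draw $z'$ given $z$, and let $G$ have coordinates $(u,z')$. Then
$G$ has law $\gamma_{2k}$ and $\Sigma G=\Sigma\hat G$. Lemma~\ref{lem:transport},
integrated over $u$, gives $\E\Phi(\abs{G-\hat G})\ll\E\Phi(\abs\alpha)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general} for
\texorpdfstring{$p\ge2$}{p>=2}}

We first describe the plan. Time is measured by the variance. On an interval of
variance $Q^2$, we stop the process when its conditional means or variances
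become too large, so that what remains has size $Q$. Lindeberg's replacement
method and Lemma~\ref{lem:smooth} show that the stopped sum is close to a
Gaussian variable, given the past. We realize this by a conditional quantile
transform, as in~\cite{MR}. The resulting Gaussian variables are attached to a
dyadic tree, as in~\cite{KMT}, and Lemma~\ref{lem:glue} assembles them from the
leaves upwards. Large weights could accumulate near dyadic points. We avoid
this by translating the tree at random, a device familiar from harmonic
analysis. Finally, the errors at scales $Q\le x$ are added in $L^{q_2}$ and those
at scales $Q>x$ in $L^{q_1}$. Both series are geometric, so no logarithm is lost.

\medskip
\emph{First step: the clock.}
We extend the process by a Brownian motion on each side of $[0,T]$. Let $\beta$
be a continuous centered Gaussian process on $\R$ with independent increments,
independent of $\calA_n$, such that $\beta(0)=0$ and $\Var(\beta(t)-\beta(s))$ is
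the length of $[s,t]\setminus[0,T]$. Set $S(t)=\int_0^t\xi_s\dd s+\beta(t)$. We
add to $\calF_t$ the increments of $\beta$ before time $t$. This does not change
conditional expectations of $\calA_n$-measurable variables.

If $p>2$, let $\calD=\{(u,s):u<s\}$. If $p=2$, let $\calD$ consist of the pairs
$u<s$ lying in cells $i\le j$ with $L_{i+1}+\dots+L_{j-1}\le1$. In the latter
case $s-u\le3$ on $\calD$, and $\calD$ contains all pairs in $[0,T)$ with
$0<s-u\le1$. Define
\[
v(t)=2\iint_{\calD\cap\{s\le t\}}\E(\xi_u\xi_s)\dd u\dd s+\min(t,0)+(t-T)_+,
\qquad V(t)=\sup_{s\le t}v(s).
\]
The function $v$ is continuous, it is convex on each cell, and $v(s_k)=v_k$.
Hence $V(s_k)=V_k$. For $y\in\R$ let $t_y=\min\{t:v(t)=y\}$, so that
$V(t_y)=y$.

To an interval $I=[y,y+\ell]$ we attach $Q=\sqrt\ell$, $a=t_y$, $b=t_{y+\ell}$ and
\[
\eps_I=\vartheta(Q)\int_a^b\Big(\frac{\ell}{V(s)-y}\Big)^{1/2}m(s)\dd s\in[0,\infty],
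\qquad\vartheta(Q)=Q^{-p}\max(1,Q^{-1/4}),
\]
with the convention $0\cdot\infty=0$. Since $V(s)\in I$ for $s\in[a,b]$, we have
$\sum_j\mu_j\le\eps_I$ in the notation of Section~\ref{sec:time}. For the same
reason, Fubini's theorem gives
\begin{equation}\label{eq:avg}
\int_\R\eps_{[y,y+\ell]}\dd y\le2\ell\vartheta(Q)\int m\ll\ell\vartheta(Q).
\end{equation}

\medskip
\emph{Second step: stopping the process.}
Given a stopping time $\tau_I\in[a,b]$, we put $S^I(t)=S(t\wedge\tau_I)-S(a)$ for
$t\in[a,b]$, $A_I=S^I(b)$, and
\[
w_s(I)=\norm[\big]{\W_q\big(\calL(A_I\mid\calF_a)*\calN(0,s\ell),\,
\calN(0,(1+s)\ell)\big)}_q\qquad(s\ge0).
\]

\begin{lemma}\label{lem:stop}
One can choose $\tau_I$, taking finitely many values, so that:
\begin{enumerate}
\item[(a)] $\p(\tau_I<b)\ll\eps_I$;
\item[(b)] $\E\big(\sup_{\sigma\le t\le b}\abs{S^I(t)-S^I(\sigma)}^q\mid
\calF_\sigma\big)\ll Q^q$ for every stopping time $\sigma\in[a,b]$ taking
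finitely many values;
\item[(c)] $w_s(I)\ll w_0(I)/(1+s)+Q\eps_I^{1/q}$ for all $s\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\eps=\eps_I$. If $\eps>1$, then $\tau_I=a$ has the three properties. So
assume $\eps\le1$ and let $\eta=\eps^{1/q_1}\ge\eps$. We use the blocks of
Section~\ref{sec:time} with $r=q_1$, and we set $\chi=(\beta(b)-\beta(a))/Q$.

\smallskip
\emph{The mean of the quadratic variation.} Let
$\calD_Q=\{(u,s):0<s-u\le Q\}$. We claim that
\begin{equation}\label{eq:far}
\iint_{(\calD\triangle\calD_Q)\cap\{a\le s\le b\}}\abs{\E(\xi_u\xi_s)}\dd u\dd s
\ll Q^2\eta .
\end{equation}
Put $\mu=Q^{-p}\int_a^bm\le\eps$. By~\eqref{eq:cont}, the left side is
$\ll Q^2\mu$ if $p>2$, and $\ll Q^2\mu(1+\abs{\log Q})$ if $p=2$. For $Q\le1$ the
logarithm is absorbed by the factor $Q^{-1/4}$ in $\vartheta$. For $Q>1$ and
$p=2$ we have $\mu\ll Q^{-2}$, so that $\mu(1+\log Q)\ll\mu^{1/q_1}$. This
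proves~\eqref{eq:far}.

Let $P_j=U_j^2+2U_jU_{j+1}$. Since $\bE_{j-1}(U_j+Z_j)=Z_{j-1}+\rho_j$,
\begin{equation}\label{eq:condvar}
\bE_{j-1}D_j^2=\bE_{j-1}P_j+\bE_{j-1}Z_j^2-Z_{j-1}^2-\rho_j(2Z_{j-1}+\rho_j).
\end{equation}
By~\eqref{eq:moments}, $\E Z_0^2\le\E U_1^2\ll\eta$. Taking expectations and
summing, we get $\sum\E D_j^2=\sum\E P_j+O(\eta)$. Now $Q^2\sum\E P_j$ is the
integral of $2\E(\xi_u\xi_s)$ over the pairs $a<u<s<b$ in equal or adjacent
blocks. This set differs from $\calD_Q\cap\{a\le s\le b\}$ by pairs with
$Q<s-u\le2Q$, and by pairs with $u<a$ and $s-u\le Q$. These contribute
$O(Q^2\eta)$, by~\eqref{eq:cont} and~\eqref{eq:near} respectively.
Using~\eqref{eq:far} and $v(b)-v(a)=Q^2$, we conclude that
\begin{equation}\label{eq:meanvar}
\abs[\Big]{\sum_{j\le N}\E D_j^2+\E\chi^2-1}\ll\eta .
\end{equation}
In particular $\sum\E D_j^2+\E\chi^2\le c_1$ for a constant $c_1$.

\smallskip
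\emph{The stopping time, and proof of (a).} Write $Z^{(0)}=Z-\E Z$, and set
\[
H_j=(\bE_jP_{j+1}-Z_j^2)^{(0)},\qquad
\zeta_j=\big(\bE_{j-1}P_{j+1}-\rho_j(2Z_{j-1}+\rho_j)\big)^{(0)}.
\]
Then $\abs{H_j}\le8$ and $\abs{\zeta_j}\le12$, and~\eqref{eq:condvar} gives
\begin{equation}\label{eq:Delta}
\Delta_j:=H_{j-1}-\bE_{j-1}H_j=\bE_{j-1}D_j^2-\E D_j^2-\zeta_j .
\end{equation}
Let $H^*=\max_{0\le j\le N}\abs{H_j}$ and
$\Gamma_k=\sum_{j\le k}(\abs{\rho_j}+\abs{\zeta_j})$. By~\eqref{eq:moments} and
the two bounds in~\eqref{eq:cont},
\begin{equation}\label{eq:small}
\E(H^*)^{q_1}\ll\eps,\qquad\E\Gamma_N\ll\eps .
\end{equation}
Write $\langle M\rangle_k=\sum_{j\le k}\bE_{j-1}D_j^2$. Let $\nu$ be the first
$k\le N$ such that $\langle M\rangle_k>c_1+18$ or $\Gamma_k>1$, with $\nu=N$ if
there is none. We take $\tau_I=a_\nu$, which is independent of $\beta$. The
increments being bounded, there is a constant $c_2$ such that
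\begin{equation}\label{eq:bounded}
\langle M\rangle_\nu+\Gamma_\nu+\sum_{j\le\nu}\abs{\Delta_j}\le c_2 .
\end{equation}

Consider the martingale $\calM_k=\sum_{j\le k}(H_j-\bE_{j-1}H_j)$.
By~\eqref{eq:Delta},
\begin{equation}\label{eq:calM}
\calM_\nu=H_\nu-H_0+\langle M\rangle_\nu-\sum_{j\le\nu}(\E D_j^2+\zeta_j).
\end{equation}
So $\nu<N$ implies $\Gamma_N>1$ or $\calM_\nu\ge1$. The conditional variance of
the $j$-th increment of $\calM$ is
\[
\bE_{j-1}H_j^2-(H_{j-1}-\Delta_j)^2\le\bE_{j-1}(H_j^2-H_{j-1}^2)+2\abs{H_{j-1}\Delta_j}.
\]
Sum over $k<j\le\nu$ and use~\eqref{eq:bounded}. For the predictable increasing
sequence $O_k=\langle\calM\rangle_{k\wedge\nu}$, this gives
$\bE_k(O_N-O_k)\ll\bE_kH^*$. The argument of Garsia and Neveu now yields
\[
\E O_N^{q_1}\le q_1\sum_{k=1}^N\E\big((O_k^{q_1-1}-O_{k-1}^{q_1-1})(O_N-O_{k-1})\big)
\ll\E(O_N^{q_1-1}H^*),
\]
whence $\E O_N^{q_1}\ll\E(H^*)^{q_1}\ll\eps$. By Burkholder's
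inequality~\cite[Theorem~21.1]{Burk},
\[
\E\abs{\calM_\nu}^{2q_1}\ll\E O_N^{q_1}+\E\max_j\abs{\calM_j-\calM_{j-1}}^{2q_1}
\ll\eps+\sum_j\E\abs{H_j}^{q_1}\ll\eps .
\]
Together with~\eqref{eq:small}, this proves (a).

\smallskip
\emph{Proof of (b).} Since $e^x\le1+x+x^2$ for $x\le1$, the sequences
$\exp\big(\sum_{j\le k}\min(\pm\lambda D_j,1)-\lambda^2\langle M\rangle_k\big)$
are supermartingales for every $\lambda>0$. Hence, for any $(\calG_j)$-stopping
time $j_0\le N$,
\begin{equation}\label{eq:expo}
\p\Big(\max_{k\ge j_0}\abs{M_{k\wedge\nu}-M_{j_0\wedge\nu}}\ge z,\
\max_j\abs{D_j}\le1/\lambda\Bigm|\calG_{j_0}\Big)\le2e^{-\lambda z+c_2\lambda^2}.
\end{equation}
For $\lambda=1/4$ the condition on the $D_j$ always holds. Let
$j(t)=\lceil(t-a)/Q\rceil$. By~\eqref{eq:gordin} and~\eqref{eq:bounded}, the
difference $Q^{-1}\int_a^{t\wedge\tau_I}\xi_s\dd s-M_{j(t)\wedge\nu}$ is bounded by
a constant. So~\eqref{eq:expo} with $j_0=j(\sigma)$ proves (b) for the integral
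part of $S^I$. For the Gaussian part it follows from $\E\chi^2\le c_1$.

\smallskip
\emph{Proof of (c).} We first show that $\E\abs{Z_0}^{q_1}\ll\eps$. If $a<0$ then
$Z_0=0$, so let $a\ge0$. Let $s=a+uQ\le\min(b,T)$ with $u\ge\eta$.
By~\eqref{eq:far},
\[
V(s)-y\le2Q(s-a)+O(Q^2\eta)\ll\ell u .
\]
Put $\phi(u)=\abs{\E_a\xi_{a+uQ}}\un_{a+uQ\le b}\le1$. Then
$\abs{Z_0}\le\eta+\int_\eta^1\phi$, and by~\eqref{eq:cont} and the last display
\[
\E\Big(\int_\eta^1\phi\Big)^{q_1}\le q_1\int_\eta^1u^{q_1-1}\E\phi(u)\dd u
\le q_1Q^{1-p}\int_\eta^1\frac{m(a+uQ)}{\sqrt u}\un_{a+uQ\le b}\dd u\ll\eps .
\]
This proves the claim. Let $A=M_\nu+\chi$. By~\eqref{eq:gordin},
\[
\abs{A_I/Q-A}\le\abs{Z_0}+\un_{\nu<N}+\Gamma_\nu+\abs{\beta(b)-\beta(\tau_I)}/Q .
\]
Using (a), \eqref{eq:small} and~\eqref{eq:bounded}, we get
$\E\abs{A_I/Q-A}^q\ll\eps$.

We now apply Lemma~\ref{lem:smooth} to $A$, conditionally on
$\calG_0=\calF_a$. Its conditional mean is zero. From~\eqref{eq:meanvar},
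\eqref{eq:calM} and $\bE_0\calM_\nu=0$,
\[
\abs{\bE_0A^2-1}\ll\eta+\bE_0(H^*+\Gamma_\nu+\un_{\nu<N}),
\quad\text{so that}\quad\E\abs{\bE_0A^2-1}^q\ll\eps .
\]
It remains to check~\eqref{eq:tail}. Let $\delta=\bE_0\sum_j\abs{D_j}^{2q_1}$,
which satisfies $\E\delta\ll\eps$ by~\eqref{eq:moments}. Let
$M^*=\max_{k\le\nu}\abs{M_k}$. Taking $\lambda=z/(2c_2)$ in~\eqref{eq:expo} gives
\[
\p(M^*\ge z\mid\calG_0)\ll e^{-z^2/(4c_2)}+z^{2q_1}\delta .
\]
Apply~\eqref{eq:expo} again, with $\lambda=1/4$, at the first time when
$\abs{M_{k\wedge\nu}}\ge z$. As $\abs{D_j}\le4$,
\[
\p(M^*\ge2z+4\mid\calG_0)\ll e^{-z/4}\big(e^{-z^2/(4c_2)}+z^{2q_1}\delta\big).
\]
Since $\chi$ is Gaussian with variance at most $c_1$, the conditional law of $A$
satisfies~\eqref{eq:tail} with a constant $c\ll1$. Taking $L^q$ norms in the
conclusion of Lemma~\ref{lem:smooth} gives (c).
\end{proof}

\emph{Third step: a conditional central limit theorem, on average over the
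position of the interval.}
For a nonnegative function $F$ of intervals, put
\[
[F]_\ell=\Big(\int_\R F([y,y+\ell])^q\dd y\Big)^{1/q},\qquad\text{and let}\qquad
\omega_\ell=Q\,(\ell\vartheta(Q))^{1/q}.
\]
Since $q\ge p-1/2$,
\begin{equation}\label{eq:growth}
\omega_{d\ell}\ge d^{1/(2q)}\omega_\ell\qquad(d\ge1).
\end{equation}

Split $I$ into $d$ consecutive intervals $I_1,\dots,I_d$ of equal length. Let
$\Lambda_{I,d}$ be the uniform distance on $[a,b]$ between $S^I$ and the path
obtained by concatenating the increments of $S^{I_1},\dots,S^{I_d}$. Among the
times $\tau_I,\tau_{I_1},\dots,\tau_{I_d}$, consider those which fall strictly
before the end of their own time interval. Let $\sigma$ be the smallest of them,
or $b$ if there is none. This is a stopping time, and the two paths agree up to
$\sigma$. On the event $\{\sigma<b\}$, Lemma~\ref{lem:stop}(b) bounds the
conditional moments of the later increments of each of the $d+1$ paths. With
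Lemma~\ref{lem:stop}(a), we get
$\E\Lambda_{I,d}^q\le C_dQ^q(\eps_I+\sum_j\eps_{I_j})$. Here and below $C_d$
denotes constants which may also depend on $d$. By~\eqref{eq:avg},
\begin{equation}\label{eq:layer}
\big[\norm{\Lambda_{\cdot,d}}_q\big]_\ell\le C_d\,\omega_\ell .
\end{equation}

We now prove that
\begin{equation}\label{eq:clt}
[w_0]_\ell\ll\omega_\ell\qquad\text{for all }\ell>0.
\end{equation}
Let $I$ have length $d\ell$. In $A_{I_1}+\dots+A_{I_d}$, replace the terms by
independent $\calN(0,\ell)$ variables one at a time, starting from the last.
When $A_{I_j}$ is replaced, we condition on the past of $I_j$. The earlier terms
are then constants, and the later ones form an independent
$\calN(0,(d-j)\ell)$ variable. Since $\W_q^q$ is invariant under translations and
convex under mixtures, the triangle inequality gives
\[
w_0(I)\le\norm{\Lambda_{I,d}}_q+\sum_{j=1}^dw_{d-j}(I_j).
\]
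By Lemma~\ref{lem:stop}(c), \eqref{eq:avg}, \eqref{eq:layer} and Minkowski's
inequality in $y$,
\[
[w_0]_{d\ell}\le C(1+\log d)\,[w_0]_\ell+C_d\,\omega_{d\ell},
\]
where $C$ does not depend on $d$. Fix $d\ge2$ with
$C(1+\log d)\le d^{1/(2q)}/2$. By~\eqref{eq:growth}, the ratio
$\psi(\ell)=[w_0]_\ell/\omega_\ell$ satisfies $\psi(d\ell)\le\psi(\ell)/2+C_d$.

On the other hand, $w_0(I)\ll Q$ by Lemma~\ref{lem:stop}(b). If $I$ does not meet
$[0,V_n]$, then $\eps_I=0$ and $A_I=\beta(b)-\beta(a)$, so $w_0(I)=0$. Thus
$\psi(\ell)^q\ll(V_n+\ell)/(\ell\vartheta(Q))$, which tends to $0$ with $\ell$.
Iterating the recursion from arbitrarily small $\ell$ gives $\psi\le2C_d$, which
is~\eqref{eq:clt}.

\medskip
\emph{Fourth step: construction of the Gaussian path.}
Choose $\ell_*=Q_*^2$ so large that $\ell_*>2V_n$, $Q_*\ge\max(1,2T)$ and, for a
standard Brownian motion $B$,
\begin{equation}\label{eq:top}
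\p\Big(\sup_{t\le V_n}\abs{B(t)}\ge x/2\Big)\le x^{-p}\qquad\text{for all }x\ge Q_* .
\end{equation}
Then choose $\ell_0=2^{-k_0}\ell_*$, with $k_0\ge1$, so small that
$(\ell_*/\ell_0)\ell_0^{q_2/2}\le1$. This is possible since $q_2>2$. For the
moment fix $\theta\in[0,\ell_*/2]$. Let $\calT$ be the tree of intervals obtained
by repeatedly halving $I_*=[-\theta,\ell_*-\theta]$, down to the length $\ell_0$.
The time interval attached to $I_*$ contains $[0,T]$.

Attach two new independent uniform variables to each $I\in\calT$. Let $\calH_y$ be
generated by $\calF_{t_y}$ and by the uniform variables of the intervals
contained in $(-\infty,y]$. For $I=[y,y+\ell]\in\calT$, let $g_I$ be the standard
Gaussian variable obtained from $A_I$ by the quantile transform conditional on
$\calF_a$, atoms being split with the first uniform variable of $I$. It is
independent of $\calH_y$ and $\calH_{y+\ell}$-measurable. The quantile coupling is
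optimal for every convex cost, so for both values of $q$
\[
\norm{A_I-Qg_I}_q=w_0(I).
\]

We define by induction standard Gaussian vectors $G^I\in\R^{\ell/\ell_0}$, which
are independent of $\calH_y$ and $\calH_{y+\ell}$-measurable. If $\ell=\ell_0$, let
$G^I=g_I$. Otherwise let $I_1,I_2$ be the left and right halves of $I$. Then
$G^I$ is given by Lemma~\ref{lem:glue}, applied to $\calH_y$, $G^{I_1}$, $g_{I_1}$,
$G^{I_2}$ and the second uniform variable of $I$.

Let $B^I$ be the piecewise linear function on $I$ which vanishes at $y$ and whose
increments over the successive leaves are the coordinates of
$\sqrt{\ell_0}\,G^I$. Define the error at the endpoint and the error on the bridge
by
\[
r_I=A_I-B^I(y+\ell),\qquad
e_I=\sup_{a\le t\le b}\abs[\Big]{S^I(t)-B^I(V(t))-\frac{V(t)-y}\ell\,r_I}.
\]
If $I$ is not a leaf, then $B^I(y+\ell)=\sqrt{\ell/2}\,g_{I_1}+B^{I_2}(y+\ell)$.
Therefore $\norm{r_I}_q\le\bar r_q(I)$, where $\bar r_q$ is defined on all real
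intervals of length $2^j\ell_0$, $j\ge0$, by $\bar r_q=w_0$ for the length
$\ell_0$ and
\[
\bar r_q(I)=\norm{\Lambda_{I,2}}_q+w_0(I_1)+\bar r_q(I_2)
\]
for larger lengths. By~\eqref{eq:layer} and~\eqref{eq:clt},
$[\bar r_q]_\ell\le C\omega_\ell+[\bar r_q]_{\ell/2}$. By~\eqref{eq:growth} this
implies $[\bar r_q]_\ell\ll\omega_\ell$.

Concatenate the error paths $S^{I_j}-B^{I_j}\circ V$ of the two halves. The result
is within $\max(e_{I_1},e_{I_2})$ of its interpolation, linear in $V(t)$ on each
half. That interpolation is within $\abs{r_{I_1}-r_{I_2}}/2$ of the linear
interpolation on $I$. Passing from the concatenated path to $S^I-B^I\circ V$
changes it by at most $\Lambda_{I,2}+Q\abs{G^I-(G^{I_1},G^{I_2})}$, by the
Cauchy-Schwarz inequality. Hence
\begin{equation}\label{eq:rec}
e_I+\abs{r_I}\le\max(e_{I_1},e_{I_2})+\Theta_I,
\end{equation}
where
\[
\Theta_I=\abs{r_I}+\abs{r_{I_1}}+\abs{r_{I_2}}+2\Lambda_{I,2}
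+2Q\abs{G^I-(G^{I_1},G^{I_2})}.
\]
The variable $g-\Sigma G_1/\sqrt k$ of Lemma~\ref{lem:glue} is here equal to
$\sqrt{2/\ell}\,\big(r_{I_1}-A_{I_1}+\sqrt{\ell/2}\,g_{I_1}\big)$. That lemma and the
bound on $[\bar r_q]_\ell$ therefore give
\begin{equation}\label{eq:Theta}
\E\Phi(\Theta_I/Q)\ll F(I):=\sum_{q\in\{q_1,q_2\}}
\Big(\frac{\bar r_q(I)+\bar r_q(I_1)}Q\Big)^q,\qquad
\int_\R F([y,y+\ell])\dd y\ll\ell\vartheta(Q).
\end{equation}

\medskip
\emph{Fifth step: summation over the scales.}
The function $F$ does not depend on $\theta$. For each length $\ell>\ell_0$ in the
tree, the average over $\theta\in[0,\ell_*/2]$ of
$\sum_{I\in\calT,\,\abs I=\ell}F(I)$ is at most
\[
\frac2\ell\int_\R F([y,y+\ell])\dd y\ll\vartheta(Q).
\]
There are finitely many lengths. By the law of large numbers, the same bounds
therefore hold, up to a factor $2$, for some finitely supported law of $\theta$.
We draw $\theta$ from this law, independently of everything else, and perform the
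fourth step for the value drawn. By~\eqref{eq:Theta}, the variables
$\Theta_\ell=\max\{\Theta_I:I\in\calT,\ \abs I=\ell\}$ satisfy
\begin{equation}\label{eq:level}
\E\Theta_\ell^q\ll Q^q\vartheta(Q)\qquad(q=q_1,q_2).
\end{equation}

Add independent Brownian bridges to $B^{I_*}$ on the leaves, subtract the value
at $0$, and continue with an independent Brownian motion to the right of $I_*$.
This defines a standard Brownian motion $B$ on $[0,\infty)$. Let $\Theta_0$ be the
sum of the largest uniform norm of these bridges and of the largest $e_I$ over
the leaves. On a leaf $e_I\le2\sup\abs{S^I}$, so Lemma~\ref{lem:stop}(b) gives
$\E\Theta_0^{q_2}\ll(\ell_*/\ell_0)\ell_0^{q_2/2}\le1$.

By Lemma~\ref{lem:stop}(a) and~\eqref{eq:avg}, the average over $\theta$ of the
probability that $S^{I_*}$ is stopped early is $\ll Q_*^{-p}$. We include this
bound among those required of the law of $\theta$. Outside this event,
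iteration of~\eqref{eq:rec} gives
\[
\max_{k\le n}\abs{S_k-B(V_k)}\le2\Theta_0+2\sum_{\ell_0<\ell\le\ell_*}\Theta_\ell .
\]
Let $1\le x\le Q_*$. Summing the geometric series given by~\eqref{eq:level},
\[
\norm[\Big]{\Theta_0+\sum_{\ell\le x^2}\Theta_\ell}_{q_2}^{q_2}\ll x^{1/2},\qquad
\norm[\Big]{\sum_{\ell>x^2}\Theta_\ell}_{q_1}^{q_1}\ll x^{-1/2}.
\]
Markov's inequality now yields
\[
\p\Big(\max_{k\le n}\abs{S_k-B(V_k)}\ge x\Big)
\ll Q_*^{-p}+x^{1/2-q_2}+x^{-1/2-q_1}\ll x^{-p}.
\]
For $x<1$ this bound is trivial. For $x>Q_*$ it follows from~\eqref{eq:top}, since
$\abs{S_k}\le T\le x/2$. This completes the proof of
Theorem~\ref{thm:general}.\qed

\section{Lower bounds: two examples}\label{sec:lower}

Both examples are built on the renewal chain of~\cite[Section~4.1]{DGM}. It
lives on the nonnegative integers, jumps from $0$ to $j\ge1$ with probability
proportional to $j^{-p-1}$, and otherwise moves down by one. As recalled there,
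it satisfies \Hun{} and \Hdeux{} for the supremum norm. We take $p\ge2$ and
$f_i=f=\pi\{0\}-\un_{\{0\}}$.

\subsection{The order of the coupling error}

\begin{proposition}
There is $\kappa>0$ such that, for every $n$, every standard Brownian motion $B$
defined on the same space as the renewal chain, and every
$x\in[\kappa n^{1/p},n/\kappa]$,
\[
\p\Big(\max_{k\le n}\abs{S_k-B(V_k)}\ge x\Big)\ge\kappa^{-1}nx^{-p}.
\]
\end{proposition}

\begin{proof}
As in~\cite{DGM}, the deviation comes from one long excursion. Given $Y_0=0$,
the times $\tau_1,\tau_2,\dots$ between visits to $0$ are i.i.d., and
$\p(\tau_1>h)$ is of order $h^{-p}$. Let $h=\lceil3x/\pi\{0\}\rceil$ and
$N=\lfloor n/(8\E\tau_1)\rfloor$. If $\kappa$ is large, then $h\le n/2$, $N$ is of
order $n$, and $N\p(\tau_1>h)\le1/4$. The events
\[
\Big\{\tau_i>h,\ \max_{j<i}\tau_j\le h,\ \sum_{j<i}\tau_j\le n/2\Big\},\qquad i\le N,
\]
are disjoint. By independence and Markov's inequality, each has probability at
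least $\p(\tau_1>h)/2$. So, with probability at least $cnx^{-p}$, there is
$k\le n-h$ with $S_{k+h}-S_k=h\pi\{0\}\ge3x$.

On the other hand $\abs{v_k-v_{k-1}}\le C\log(en)$, hence
$V_{k+h}-V_k\le Ch\log(en)$. The probability that
$\abs{B(V_{k+h})-B(V_k)}\ge x$ for some $k$ is thus at most
$2n\exp(-c'x/\log(en))$. As $n\le x^p$ and $x\ge\kappa$, this is less than
$cnx^{-p}/2$ for large $\kappa$. If the first event occurs and the second does
not, the coupling error is at least $x$ at time $k$ or at time $k+h$.
\end{proof}

\subsection{A chain for which \texorpdfstring{\Hdeux}{H2} fails}

Let $b_n=\sqrt n$ if $p>2$, and $b_n=\sqrt{n\log(en)}$ if $p=2$.

\begin{proposition}
For each $p\ge2$, there are a stationary chain, an algebra $\calB$ on which \Hun{}
holds, and $f\in\calB$, such that no constant $\kappa$ satisfies
\[
\p(S_n\ge x)\le\kappa nx^{-p}+\kappa\exp\big(-x^2/(\kappa b_n^2)\big)
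\qquad\text{for all }n\ge1,\ x>0 .
\]
\end{proposition}

\begin{proof}
We slow down the renewal chain by a random factor. The states are the triples
$(l,r,z)$ with $l\ge1$, $r\in\mathbb Z/l\mathbb Z$ and $z\ge0$. At each step $l$ is
unchanged and $r$ increases by one. The coordinate $z$ makes a step of the renewal
chain whenever $r$ reaches $0$. Take $l$ with probability proportional to
$l^{-p-1}$, then $r$ uniform, and $z$ independent of $(l,r)$ with law $\pi$. This
law is stationary. Let $\calB$ be the bounded functions of $z$, with the supremum
norm. In $n$ steps $z$ makes at least $\lfloor n/l\rfloor$ moves, so \Hun{} holds
with a constant of order $\E(l^{p-1})<\infty$.

For the renewal chain itself, the central limit theorem for the return times and
the usual inversion show that $S_n/b_n$ converges in law to $\calN(0,c)$ for some
$c>0$. For the slowed chain, given $l$, the limit is therefore $\calN(0,cl)$. Hence,
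for every integer $j\ge1$,
\[
\liminf_{n\to\infty}\p(S_n\ge\sqrt j\,b_n)\ge c'j^{-p-1}.
\]
Since $nb_n^{-p}\to0$, the stated inequality would give
$c'j^{-p-1}\le\kappa e^{-j/\kappa}$ for all $j$, which is impossible.
\end{proof}

The bound $V_n\le Cb_n^2$ only uses \Hun. So Item~(1) of
Theorem~\ref{thm:main} is false without \Hdeux, and Theorem~\ref{thm:general} is
false for $p\ge2$ without~\eqref{eq:D2}. The slowed chain is not ergodic, but
ergodicity is assumed neither here nor in~\cite{DGM}.

\end{document}
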